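\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{disclemma}[theorem]{Disc lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mangle}{\tilde\measuredangle}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Five-point Toponogov theorem via critical curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lebedeva and Petrunin that describes the five-point subsets of complete Riemannian manifolds with nonnegative curvature.
\end{abstract}

\section{Introduction}

The four-point subsets of complete nonnegatively curved Riemannian manifolds are described by Toponogov's comparison; its sufficiency goes back to Abraham Wald \cite[\S 7]{wald}.
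The five-point subsets were described by Nina Lebedeva and Anton Petrunin \cite{LP}.
Their argument relies on a search through configurations, and they asked for a more conceptual one.
This note gives a proof with no search.

We write $|x-y|$ for the distance between points $x$ and $y$.
The \emph{Lang--Schroeder--Sturm inequality} for points $x_1,\dots,x_n$ and a \emph{center} $p$ states that
\[\sum_{i,j}a_{ij}\cdot\lambda_i\cdot\lambda_j\ge0
\quad\text{for all}\quad \lambda_1,\dots,\lambda_n\ge0;\]
here $a_{ij}=|p-x_i|^2+|p-x_j|^2-|x_i-x_j|^2$.

\begin{theorem}\label{thm:main}
Let $F$ be a metric space with five points.
Then $F$ is isometric to a subset of a complete Riemannian manifold with nonnegative sectional curvature if and only if it satisfies the Lang--Schroeder--Sturm inequality for every choice of the center.
\end{theorem}

The necessity is known \cite{LS,sturm}; let us recall the reason.
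Choose tangent vectors $v_i$ at $p$ with $\exp_pv_i=x_i$ and $|v_i|=|p-x_i|$.
Toponogov's hinge comparison says that $|x_i-x_j|\le|v_i-v_j|$, so the sum above is at least $2\cdot|\sum\lambda_i\cdot v_i|^2$.

The proof of sufficiency in \cite{LP}, the only one we know of, decomposes the metric into extremal ones and sorts them by the subsets on which equality holds.
In its hardest case all these subsets are triples.
That case takes a search through sixteen configurations and a separate construction of a singular disc.

We keep the metric fixed and raise the curvature of the model plane for as long as the inequalities, written in terms of model angles, remain true.
A degenerate triangle does not obstruct this process, since the triangle inequality does not depend on curvature.
So the hard case never appears.
When the process stops, either $F$ lies in the model space, or four of its points lie in the model plane (Section~\ref{sec:critical}).
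It remains to attach the fifth point (Sections~\ref{sec:fifth} and~\ref{sec:doubling}).

The idea of adjusting the curvature to a quadruple is Wald's.
From \cite[Sections 5 and 6]{LP} we borrow the use of products and the way to attach the fifth point, by doubling a region cut out by perpendicular bisectors.
Our doubles are two-dimensional, so only conic points have to be smoothed.
No statement from \cite{LP} is used.

\section{Critical curvature}\label{sec:critical}

From now on, $F$ is a five-point metric space that satisfies all Lang--Schroeder--Sturm inequalities.
For $k\ge0$, denote by $\MM^n_k$ the $n$-dimensional Euclidean space or round sphere of curvature $k$.

Let $\ell$ be the largest perimeter of a triple in $F$; set $\bar k=(2\cdot\pi/\ell)^2$.
If $0\le k<\bar k$, then each triple $p,x,y$ in $F$ has an isometric copy in $\MM^2_k$.
The angle of this copy at $p$ depends continuously on $k$.
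We denote it by $\mangle^k(p;x,y)$ and set $\mangle^k(p;x,x)=0$.
For $p\in F$, consider the quadratic form
\[Q_p^k(\lambda)=\sum_{x,y\in F\setminus\{p\}}\lambda_x\cdot\lambda_y\cdot\cos\mangle^k(p;x,y).\]
Let us call $k\in[0,\bar k)$ \emph{admissible} if $Q_p^k(\lambda)\ge0$ for every $p$ and every $\lambda$ with nonnegative coordinates.
By the law of cosines, our assumption on $F$ means that $0$ is admissible.

The supremum $\kappa$ of the admissible values will be called the \emph{critical curvature} of $F$.
By continuity, $\kappa$ is admissible unless $\kappa=\bar k$.
Rescaling $F$, we assume that $\kappa=0$ or $\kappa=1$, and write $\MM^n=\MM^n_\kappa$.

Four distinct points in $\MM^2$ form a \emph{tense quadruple} if one of them lies in the convex hull of the other three.
For $\kappa=1$ we also require that they lie in an open hemisphere.

\begin{proposition}\label{prop:critical}
Either $F$ is isometric to a subset of $\MM^3$, or $\kappa$ is admissible and $F$ contains an isometric copy of a tense quadruple.
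\end{proposition}

The theorem follows from this proposition and Proposition~\ref{prop:fifth} below.
The next claim takes care of sets that do not fit in an open hemisphere.

\begin{claim}\label{clm:G}
Suppose $\kappa=1$.
Consider the quadratic form
\[G(v)=\sum_{x,y\in F}v_x\cdot v_y\cdot\cos|x-y|.\]
\begin{enumerate}
\item[(a)] If $v$ has at most one negative coordinate, then $G(v)\ge0$.
\item[(b)] If a subset of $F$ has an isometric copy in $\MM^2$ that lies in no open hemisphere, then $F$ is isometric to a subset of $\MM^3$.
\end{enumerate}
\end{claim}

\begin{proof}
(a)
Choose $p$ such that $v_x\ge0$ for all $x\ne p$.
Let $k>0$ be admissible.
Set $\rho_x=\sqrt k\cdot|p-x|<\pi$ and $\lambda_x=v_x\cdot\sin\rho_x$.
By the spherical law of cosines,
\[\sum_{x,y\in F}v_x\cdot v_y\cdot\cos(\sqrt k\cdot|x-y|)
=\Bigl(\sum_{x\in F}v_x\cdot\cos\rho_x\Bigr)^2+Q^k_p(\lambda)\ge0.\]
It remains to let $k\to1$.

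(b)
The convex hull of the copy in $\RR^3\supset\MM^2$ contains the origin.
Therefore $G(v)=0$ for some $v$ with nonnegative coordinates, at least two of which are positive.
By (a), $G$ is nonnegative on each line through $v$ parallel to a coordinate axis.
Hence $v$ lies in the kernel of $G$.

Take any vector $u$.
At most three coordinates of $v$ vanish.
Changing the sign of $u$ if necessary, we can assume that at most one of the corresponding coordinates of $u$ is negative.
Then (a) gives $G(u)=G(u+t\cdot v)\ge0$ for large~$t$.

So $G$ is positive semidefinite of rank at most $4$.
Thus $(\cos|x-y|)$ is the Gram matrix of five unit vectors in $\RR^4$.
Since the distances in $F$ do not exceed $\ell/2\le\pi$, these vectors form an isometric copy of $F$ in $\MM^3$.
\end{proof}

\begin{proof}[Proof of \ref{prop:critical}]
If $\kappa=\bar k$, then $\kappa=1$ and some triple has perimeter $2\cdot\pi$.
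It has a copy on a great circle that lies in no open hemisphere, so \ref{clm:G}(b) applies.

Suppose $\kappa<\bar k$.
No value $k\in(\kappa,\bar k)$ is admissible.
So, for some $p$, the minimum of $Q^k_p$ over the unit vectors with nonnegative coordinates is a negative number $-\varepsilon$.
Let $\lambda$ be a minimum point, and let $I=\{x:\lambda_x>0\}$.
Since $a^2+b^2+2\cdot a\cdot b\cdot\cos\theta\ge0$, the set $I$ has $3$ or $4$ elements.
The restriction of the form $\mu\mapsto Q^k_p(\mu)+\varepsilon\cdot|\mu|^2$ to $\RR^I$ has a local minimum at $\lambda$; hence it is positive semidefinite.

Pass to a sequence $k\to\kappa$ along which $p$ and $I$ are fixed and $\lambda$ converges; keep the notation $\lambda$ for the limit.
Since $\kappa$ is admissible, $\varepsilon\to0$.
Thus $Q^\kappa_p$ is positive semidefinite on $\RR^I$ and vanishes at $\lambda$.
In other words, there are unit vectors $u_x$, $x\in I$, such that
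\[\measuredangle(u_x,u_y)=\mangle^\kappa(p;x,y)
\qquad\text{and}\qquad
\sum_{x\in I}\lambda_x\cdot u_x=0.\]
These vectors are linearly dependent, so we can regard them as tangent vectors at a point of $\MM^{|I|-1}$.
This point and the ends of the geodesics of lengths $|p-x|$ in the directions $u_x$ form an isometric copy of $\{p\}\cup I$.

If $|I|=4$, then we have embedded $F$ into $\MM^3$.
If $|I|=3$, then we get a quadruple in $\MM^2$; for $\kappa=1$ we can assume by \ref{clm:G}(b) that it lies in an open hemisphere.
The vectors $u_x$ do not lie in an open half-plane.
Therefore the copy of $p$ lies in the convex hull of the other three points.
\end{proof}

\section{The fifth point}\label{sec:fifth}

\begin{proposition}\label{prop:fifth}
Suppose that $\kappa$ is admissible and $F$ contains an isometric copy of a tense quadruple.
Then $F$ is isometric to a subset of a complete nonnegatively curved Riemannian manifold.
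\end{proposition}

Fix a tense quadruple $x_1,x_2,x_3,x_4\in\MM^2$ and denote its convex hull by $\triangle$; it is a solid triangle or a segment.
An array $(r_1,r_2,r_3,r_4)$ will be called \emph{realizable} if some complete nonnegatively curved Riemannian manifold contains an isometric copy of the quadruple and a point at distance $r_i$ from the copy of $x_i$ for each~$i$.
Given such an array, consider the following subsets of $\MM^2$:
\begin{gather*}
B_i=\{y:|y-x_i|\le r_i\},\qquad C_i=\{y:|y-x_i|=r_i\},
\\
\Omega=\{y:|y-x_i|\ge r_i\ \text{for all}\ i\}.
\end{gather*}

\begin{disclemma}\label{lem:discs}
If the discs $B_i$ have a common point $s\in\triangle$ and every circle $C_i$ meets $\Omega$, then $(r_1,r_2,r_3,r_4)$ is realizable.
\end{disclemma}

The lemma is proved in the next section.

\begin{proof}[Proof of \ref{prop:fifth} modulo \ref{lem:discs}]
Identify four points of $F$ with the quadruple, labeled so that $\triangle$ is the convex hull of $x_1,x_2,x_3$.
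Let $q$ be the fifth point; set $r_i=|q-x_i|$.
We have to show that $(r_1,r_2,r_3,r_4)$ is realizable.

\parit{Step 1.}
Let us use the inequality with center $q$ to find a common point $s\in\triangle$ of the discs.
This is a version of Kirszbraun's lemma on intersections of balls \cite{kirszbraun}, and the argument is standard.

Suppose $\lambda_i\ge0$ and $\lambda_1+\dots+\lambda_4=1$.
If $\kappa=0$, set $z=\sum\lambda_i\cdot x_i$; then
\[\sum_i\lambda_i\cdot(r_i^2-|z-x_i|^2)=\tfrac12\cdot\sum_{i,j}a_{ij}\cdot\lambda_i\cdot\lambda_j\ge0.\]
If $\kappa=1$, write $\sum\lambda_i\cdot x_i=\rho\cdot z$ in $\RR^3$, where $\rho>0$ and $z\in\MM^2$.
Note that $\rho=\sum\lambda_i\cdot\cos|z-x_i|$.
Let $v$ have coordinates $\lambda_i$ at $x_i$ and $-\rho$ at $q$.
By \ref{clm:G}(a),
\[2\cdot\rho\cdot\sum_i\lambda_i\cdot(\cos|z-x_i|-\cos r_i)=G(v)\ge0.\]
In both cases the point $z=z(\lambda)\in\triangle$ lies in $B_i$ for some $i$ with $\lambda_i>0$.

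The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed subsets $Z_1,\dots,Z_n$ of the standard simplex in $\RR^n$ have a common point, provided that every point $\lambda$ of the simplex lies in $Z_i$ for some $i$ with $\lambda_i>0$.
Applying it to $Z_i=z^{-1}(B_i)$, we get $s$.

\parit{Step 2.}
Regard $\MM^2$ as a plane in $\MM^3$ and fix $i$.
Let us use the inequality with center $x_i$ to find a point $y_i\in\MM^3$ such that
\[|y_i-x_i|=r_i\qquad\text{and}\qquad|y_i-x_j|\ge r_j\quad\text{for all}\ j.\]
Moreover, if $x_i$ lies on the boundary of $\triangle$ in $\MM^2$, then we will have $y_i\in\MM^2$; that is, $y_i\in C_i\cap\Omega$.

For $j\ne i$, let $u_j$ be the unit vector at $x_i$ that points to $x_j$, and let $c_j=\cos\mangle^\kappa(x_i;q,x_j)$.
Given $\lambda_j\ge0$, set $u=\sum\lambda_j\cdot u_j$.
Since $\kappa$ is admissible,
\[|u|^2+2\cdot t\cdot\sum\lambda_j\cdot c_j+t^2\ge0\]
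for all $t>0$.
Dividing by $t$ and letting $t\to|u|$, we get
\[\sum\lambda_j\cdot c_j\ge-|u|=\min_{|w|\le1}\langle w,u\rangle,\]
where $w$ runs over the unit disc in the tangent plane to $\MM^2$ at $x_i$.
This means that the compact convex set of all vectors $(\langle w,u_j\rangle-c_j)_{j\ne i}$ cannot be strictly separated from the nonpositive octant in $\RR^3$.
So the two sets meet; that is, for some $w$ with $|w|\le1$ we have
\[\langle w,u_j\rangle\le c_j\quad\text{for all}\ j\ne i.\]

These inequalities survive if we add to $w$ a vector normal to $\MM^2$.
If $x_i$ is a boundary point of $\triangle$, we add instead a nonnegative multiple of an outer normal to $\triangle$ in $\MM^2$, which preserves them as well.
This way we make $w$ a unit vector.
Its angle with $u_j$ is at least $\mangle^\kappa(x_i;q,x_j)$, so we can take $y_i=\exp_{x_i}(r_i\cdot w)$.

\parit{Step 3.}
We now know that $C_1$, $C_2$, and $C_3$ meet $\Omega$.
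If $x_4$ is a boundary point of $\triangle$, then so does $C_4$, and the disc lemma finishes the proof.
Assume that $x_4$ is an interior point.

It suffices to find $r^-\le r_4\le r^+$ such that the arrays $(r_1,r_2,r_3,r^\pm)$ are realizable, say in manifolds $(M^\pm,g^\pm)$.
Indeed, unless $r_4=r^\pm$, we have
\[r_4^2=\alpha\cdot(r^-)^2+(1-\alpha)\cdot(r^+)^2\]
with $0<\alpha<1$.
Then $(r_1,r_2,r_3,r_4)$ is realized in the product $M^-\times M^+$ with the metric $\alpha\cdot g^-+(1-\alpha)\cdot g^+$.

Set $r^+=\dist(x_4,\Omega)\ge r_4$.
Replacing $r_4$ by $r^+$ does not change $\Omega$, keeps $s$ in $B_4$, and makes $C_4$ meet $\Omega$.
So the disc lemma applies.

Among the points $y\in\MM^3$ such that $|y-x_j|\ge r_j$ for $j=1,2,3$, choose one closest to $x_4$; set $r^-=|y-x_4|$.
Since $y_4$ is a competitor, $r^-\le r_4$.
If all three inequalities are equalities, then $(r_1,r_2,r_3,r^-)$ is realized in $\MM^3$.

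Otherwise we can assume that $|y-x_3|>r_3$.
Then $y\in\MM^2$; if not, a small rotation about the line $x_1x_2$ would bring $y$ closer to $x_4$.
The points $x_1,x_2,x_3$ are at least as close to $s$ as to $y$.
The same must hold for the point $x_4$ in their convex hull, so $|s-x_4|\le r^-$.
Thus, after replacing $r_4$ by $r^-$, all the discs contain $s$, and $\Omega$ contains $y_1$, $y_2$, $y_3$, and $y\in C_4$.
The disc lemma applies again.
\end{proof}

\section{Doubling}\label{sec:doubling}

Given a finite nonempty set $Y\subset\MM^2$ and a point $s\in\MM^2\setminus Y$, set
\[P=\{z\in\MM^2:|z-s|\le\dist(z,Y)\}.\]
This is a convex polygonal region with $s$ in its interior.
It is cut out by the perpendicular bisectors of the pairs $s,y$ for $y\in Y$.

\begin{claim}\label{clm:double}
Let $A\subset P$ be a finite set.
If $\kappa=0$, assume that $A$ contains no vertex of $P$.
Then some complete smooth surface with nonnegative curvature contains an isometric copy of $A$ and a point at distance $\dist(x,Y)$ from the copy of each $x\in A$.
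\end{claim}

\begin{proof}
Glue two copies of $P$ along the boundary.
Mark the set $A$ in the first copy and the point $s$ in the second.
Since $P$ is convex, the distances in $A$ are unchanged.

A curve from $x\in A$ to the marked point $s$ passes through some $z\in\partial P$, so its length is at least
\[|x-z|+|z-s|=|x-z|+\dist(z,Y)\ge\dist(x,Y).\]
This bound is attained: take for $z$ a point where a shortest path from $x$ to $Y$ in $\MM^2$ meets $\partial P$.
So the marked points lie at the required distances.

The double is a complete surface of curvature $\kappa$ with conic points at the vertices of $P$.
Their total angles are less than $2\cdot\pi$, so a shortest path can meet a vertex only at its end.
For small $\varepsilon>0$, the closed $\varepsilon$-discs around the vertices are disjoint, and each has the metric
\[dr^2+f(r)^2\cdot d\theta^2,\qquad\theta\in\RR/(2\cdot\pi\cdot\mathbb{Z}).\]
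Here $f(r)=c\cdot r$ if $\kappa=0$ and $f(r)=c\cdot\sin r$ if $\kappa=1$, with $0<c<1$.
We will replace $f$ by a smooth concave function $h$ that equals $f$ near $\varepsilon$, and is linear with slope $1$ near its zero.
The disc then becomes smooth, with curvature $-h''/h\ge0$.
It remains to do this without changing the distances between the marked points.

\parit{Case $\kappa=1$.}
Let $\chi\ge0$ be a smooth function that equals $1$ near $0$ and vanishes near $\varepsilon$.
Since $f''<0$ for $r>0$, the function $f+\delta\cdot\chi$ is concave for small $\delta>0$.
Obtain $h$ by rounding the corner of $\min\{r,\,f+\delta\cdot\chi\}$.
This minimum is at least $f$, and it exceeds $f$ at the corner, so we can keep $h\ge f$.
Then no curve gets shorter, and the radii keep their lengths.

Fix in advance a shortest path between each pair of marked points.
If $\varepsilon$ is small, these paths meet the discs only along radii.
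Hence the distances are unchanged.

\parit{Case $\kappa=0$.}
Choose $0<\delta<(1-c)\cdot\varepsilon$ and obtain $h\colon[\delta,\varepsilon]\to\RR$ by rounding the corner of $\min\{r-\delta,\,c\cdot r\}$.
Let $N$ be the number of vertices.
None of them is marked, so we can assume that in the double
\[|x-v|+|v-x'|>|x-x'|+2\cdot N\cdot\varepsilon\]
for every vertex $v$ and all marked points $x,x'$, possibly equal.

Suppose that a curve from $x$ to $x'$ meets a disc.
For each disc in turn, replace the part of the curve between its first and last visits to this disc by two radii of the original metric.
We get a curve through a vertex, with length at most $2\cdot N\cdot\varepsilon$ inside the discs.
So the original curve has length greater than $|x-x'|$ outside the discs.
Hence no change of the metric inside the discs affects the distances between the marked points.
\end{proof}

\begin{proof}[Proof of \ref{lem:discs}]
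If $s\in\Omega$, then $s$ realizes the array in $\MM^2$.
Suppose $s\notin\Omega$.
Choose a finite set $Y\subset\Omega\cap(C_1\cup\dots\cup C_4)$ that meets each circle and has the least possible number of \emph{incidences}; that is, pairs $(y,i)$ with $y\in Y\cap C_i$.
Then
\[|x_i-s|\le r_i=\dist(x_i,Y),\]
so $x_i\in P$ for each $i$.
By \ref{clm:double}, we only need to consider the case $\kappa=0$ and arrange that no $x_i$ is a vertex of $P$.

Note that $x_i$ lies on the bisector of $s$ and $y\in Y$ if and only if $C_i$ contains both $s$ and $y$.
In particular, $x_i\in\partial P$ if and only if $s\in C_i$.
We can assume that
\[s\ \text{lies in the convex hull of the points}\ x_i\in\partial P.\leqno({*})\]
Otherwise a small move puts $s$ in the interior of all four discs, and then all $x_i$ lie in the interior of the new region $P$.

Below we use only that $\triangle$ has at most three vertices, so the indices can be permuted.
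Suppose that $x_1$ is a vertex of $P$.
Then $C_1$ contains $s$ and two points $y,y'\in Y$.
By minimality, $y$ is the only point of $Y$ on some circle, say $C_2$, and $y'$ is the only point of $Y$ on another circle, say $C_3$.

The set $C_1\setminus\{y\}$ contains the points $s\in B_2$ and $y'\notin B_2$, so $C_1$ and $C_2$ cross transversally at $y$.
If $y\notin C_4$, then sliding $y$ slightly along $C_2$ out of $B_1$ reduces the number of incidences.
Hence $y\in C_4$, and likewise $y'\in C_4$.
By minimality, $Y=\{y,y'\}$; so $P$ is an angle with vertex $x_1$.

The point $x_4$ is not on $\partial P$, since otherwise it would lie on both bisectors and coincide with $x_1$.
Since $s$ is an interior point of $P$, condition $({*})$ implies that $x_2$ and $x_3$ lie on different sides of the angle.
Therefore $x_1$, $x_2$, and $x_3$ are the vertices of $\triangle$.
By symmetry, we can assume that the angle of $\triangle$ at $x_2$ is acute.

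Since $y'\notin C_2$, the line $x_1x_2$ is the bisector of $s$ and $y$.
So $y$ is the mirror image of $s\in\triangle$ across this line.
In suitable polar coordinates centered at $x_2$, the points $x_1,x_3,x_4$ have polar angles in $[0,\tfrac\pi2)$, and $y$ has polar angle in $(-\tfrac\pi2,0)$.
Slide $y$ along $C_2$, slightly decreasing its polar angle.
Its distances to $x_1$, $x_3$, and $x_4$ increase, while $y'$ still lies on $C_1$, $C_3$, and $C_4$.
The number of incidences drops --- a contradiction.
\end{proof}

\section{Final remarks}

The constructed manifold has dimension at most $5$.
It is $\MM^3$, a surface, or a product of a surface with a rescaled copy of one of these.

If one only wants an Alexandrov space, then the proof ends at Step~2 of Section~\ref{sec:fifth}.
Indeed, apply the first two paragraphs of the proof of \ref{clm:double} in $\MM^3$, with $Y=\{y_1,y_2,y_3,y_4\}$.
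They show that $F$ lies in $\MM^3$ or in the double of a convex polyhedral region in $\MM^3$.
Doubling along the boundary preserves lower curvature bounds in the sense of Alexandrov \cite[5.2]{perelman}.
Hence, for every admissible $k$, the space $F$ embeds into a three-dimensional Alexandrov space with curvature at least $k$.
Our smoothing and the product do not preserve a positive bound, so we make no such claim for Riemannian manifolds.

The number five is essential in Section~\ref{sec:critical}.
In \ref{clm:G}(b), it leaves at most three coordinates outside the support of $v$, and in \ref{prop:critical}, it leaves a single point outside the tense quadruple.
For six points one would have to attach two points at once, and our argument does not do this.

\end{document}
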